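\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathpazo,enumerate,geometry,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\square$\par\bigskip}

\begin{document}

\title{A short proof that cycles yield all many-to-many stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For many-to-many markets with substitutable preferences obeying the law of aggregate demand, we give a short proof that the algorithm of \cite{BJNO} lists exactly the stable matchings. Each reduced preference profile is described by the intersection of two sets of pairs, and its cycles are the periodic orbits of a single map.
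\end{abstract}

\section{Introduction}

In a many-to-many market, a firm may employ several workers and a worker may hold several jobs. A matching is stable when nobody wants to drop a partner and no firm and worker who are apart both want to sign with each other. If preferences are substitutable, Deferred Acceptance (\emph{DA}) finds the best stable matching for either side. To find all the others, \cite{BJNO} also assume the law of aggregate demand (\emph{LAD}). Their algorithm begins at the firm-optimal stable matching, shortens the preference lists, trades partners along ``cycles'' of the shortened lists, and repeats. Their main theorem says that its output is the whole stable set.

In this paper, we give a simpler proof of that theorem, for the same algorithm and under the same assumptions. The proof rests on three observations. First, the reduction of preferences at a stable matching $\mu$ keeps exactly the pairs that workers desire at $\mu$ and firms desire at the worker-optimal stable matching. Second, if a firm loses a partner and takes her replacement from these pairs, the newly hired worker gives up exactly one job. This defines a successor map on matched pairs. For every stable $\nu$ that firms rank below $\mu$, this one map sends $\mu\setminus\nu$ into itself, so it has a cycle there. Third, the matching obtained by trading along a cycle is both the firms' choice from one explicit set and the workers' choice from another. Stability, termination and progress towards $\nu$ all follow from this identity.

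The original proof treats each reduced profile as a new market. It shows that this market inherits both assumptions and, by a long case analysis, that its stable set is an interval of the original one. It then finds cycles in profiles reduced with respect to two arbitrary comparable stable matchings, and transfers them to the profiles that the algorithm uses. We need none of these steps. Nor do we quote the lattice structure of the stable set or the Rural Hospitals Theorem. The only result we import is the correctness of \emph{DA}, which the algorithm calls in its first step.

Cycles, also called rotations, were used to generate the one-to-one stable set by \cite{IL}; see also \cite{GI} and \cite{RS}. The idea of following successors among the pairs on which two stable matchings differ comes from that literature. Under substitutability and \emph{LAD}, \cite{FZ} represent the stable set by a poset of rotations, which they compute when one side is quota-filling.

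Apart from \cite{BJNO}, the closest work is that of \cite{K24,K25}. The first of these papers constructs rotations when one side has linear orders. The second allows choice functions on both sides, as well as integer capacities, and shows that rotations link exactly the neighboring stable outcomes. Its model is more general than ours. It takes polarity and invariance of sizes as known, and extracts rotations from an auxiliary digraph of ``legal'' and ``essential'' pairs by a cleaning procedure. In our argument the formula for the reduction replaces that construction, since it makes every successor exist and be given by two choices.

We borrow several tools. Merging each side into one choice function follows \cite{Fl}. Stability is expressed through desirability operators as in \cite{Da}; related operators appear in \cite{EO} and \cite{FJ}. Our successor map composes two arcs of the digraph in the proof of Proposition 1 of \cite{BJNO}, and the size counts that define it are similar to theirs.\footnote{Numbered statements of that paper are cited from its arXiv version.} The count showing that several exchanges can be made at once is, on the side that gains, that of \citet[Section 3]{K24}.

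Section \ref{prelim} sets up the model and Section \ref{reduction} gives the formula for the reduction. Section \ref{cycles} treats cycles and the algorithm, and Section \ref{remarks} concludes. The proofs are in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

Let $F$ and $W$ be disjoint finite sets of firms and workers. Each agent $a$ strictly ranks the subsets of the other side by $P_a$. We record $P_a$ as the list of its \textbf{acceptable} sets, those ranked above $\emptyset$, and write $C_a(T)$ for the best subset of $T$. Throughout, all preferences in the profile $P$ are \textbf{substitutable} and satisfy \textbf{\emph{LAD}}. For $T'\subseteq T$, these conditions mean, respectively, $C_a(T)\cap T'\subseteq C_a(T')$ and $|C_a(T')|\le|C_a(T)|$.

A \textbf{matching} is a subset of $E=F\times W$. For $X\subseteq E$, let $X(a)$ be the set of partners of $a$ in $X$. We abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$. The choices of the two sides are
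\[
C_F(X)=\{(f,w):w\in C_f(X(f))\},\qquad C_W(X)=\{(f,w):f\in C_w(X(w))\}.
\]
For $C\in\{C_F,C_W\}$ and $X\subseteq Y\subseteq E$,
\begin{gather}
C(Y)\cap X\subseteq C(X),\tag{S}\label{S}\\
|C(X)|\le|C(Y)|,\tag{L}\label{L}\\
C(Y)\subseteq X\ \text{ implies }\ C(X)=C(Y).\tag{I}\label{I}
\end{gather}
All three hold agent by agent: the first two by assumption, and the third because a best subset remains best as long as it is available.

A matching $\mu$ is \textbf{stable} if $C_F(\mu)=C_W(\mu)=\mu$ and no $e\notin\mu$ lies in both $C_F(\mu+e)$ and $C_W(\mu+e)$. These matchings form the set $S(P)$. In \textbf{Blair's order}, $T\succeq_aT'$ means $T=C_a(T\cup T')$, and $T\succ_aT'$ adds $T\ne T'$. Likewise, $\mu\succeq_F\nu$ means $\mu=C_F(\mu\cup\nu)$, and $\mu\succeq_W\nu$ means $\mu=C_W(\mu\cup\nu)$. We use the following classical fact \citep{Ro,Bl}: \emph{DA}, run from each side, returns $\mu_F,\mu_W\in S(P)$ such that $\mu_F\succeq_F\nu$ and $\mu_W\succeq_W\nu$ for all $\nu\in S(P)$.

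The pairs that a side \textbf{desires} at $X$ form the set
\[
D(X)=\{e\in E:e\in C(X+e)\},
\]
written $D_F(X)$ or $D_W(X)$ according to the side. We have
\begin{gather}
C(X)=X\cap D(X),\label{choice}\\
D(C(Y))=D(Y)\subseteq D(X)\quad\text{for }X\subseteq Y,\label{anti}\\
\mu\in S(P)\quad\text{if and only if}\quad D_F(\mu)\cap D_W(\mu)=\mu.\label{stable}
\end{gather}
Here \eqref{choice} and \eqref{stable} restate definitions, and the inclusion in \eqref{anti} follows from \eqref{S} for $X+e\subseteq Y+e$. For the equality in \eqref{anti}, \eqref{S} gives $C(Y+e)\subseteq C(Y)+e\subseteq Y+e$, so $C(C(Y)+e)=C(Y+e)$ by \eqref{I}.

The next lemma is the familiar opposition of interests between the sides \citep{Bl,Al}. We include its short proof.

\begin{lemma}\label{polar}
Let $\mu,\nu\in S(P)$.
\begin{enumerate}[(i)]
\item If $X\subseteq D_F(\nu)$, then $C_W(\nu\cup X)=\nu$. The same holds with $F$ and $W$ exchanged.
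\item The conditions $\mu\succeq_F\nu$, $\ \mu\subseteq D_F(\nu)$, $\ \nu\succeq_W\mu$ and $\nu\subseteq D_W(\mu)$ are equivalent, and they imply $|\mu|=|\nu|$.
\end{enumerate}
\end{lemma}

In particular, $\nu\succeq_F\mu_W$ for every stable $\nu$.

\section{The reduction procedure}\label{reduction}

We first recall how \cite{BJNO} shorten the lists at $\mu\in S(P)$. Say that $a$ \textbf{strikes} $b$ when every set containing $b$ is deleted from the list of $a$.

\begin{description}
\item[Step 1:] Firm $f$ strikes each $w\notin\mu(f)$ lying in some $T$ with $T\succ_f\mu(f)$. Worker $w$ strikes each $f\notin\mu_W(w)$ lying in some $T$ with $T\succ_w\mu_W(w)$.
\item[Step 2:] Firm $f$ strikes each $w\notin\mu_W(f)$ lying in some $T$ with $\mu_W(f)\succ_fT$. Worker $w$ strikes each $f\notin\mu(w)$ lying in some $T$ with $\mu(w)\succ_wT$.
\item[Step 3:] Agent $a$ strikes each $b$ whose list, after the first two steps, lacks $\{a\}$.
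\end{description}

The outcome is the \textbf{reduced preference profile} $P^\mu$, with choice functions $C_a^\mu$. The following lemma says that the procedure just restricts every agent to the pairs in
\[
R_\mu=D_W(\mu)\cap D_F(\mu_W).
\]

\begin{lemma}\label{red}
Let $\mu\in S(P)$.
\begin{enumerate}[(i)]
\item $C^\mu_a(T)=C_a(T\cap R_\mu(a))$ for every agent $a$ and subset $T$ of the other side.
\item If $\nu\in S(P)$ and $\mu\succeq_F\nu$, then $\nu\subseteq R_\mu$ and $\mu\setminus\nu\subseteq\mu\setminus\mu_W$.
\item $\mu\cup\mu_W\subseteq R_\mu$ and $C_F(R_\mu)=\mu$.
\end{enumerate}
\end{lemma}

\begin{example}\label{ex}
Consider three firms and four workers with the lists
\begin{center}
\begin{tabular}{ll}
$P_{f_1}:w_1w_3,w_1w_4,w_2w_3,w_2w_4,w_1,w_3,w_2,w_4$ & $P_{w_1}:f_2,f_3,f_1$\\
$P_{f_2}:w_2,w_3,w_1$ & $P_{w_2}:f_1,f_2$\\
$P_{f_3}:w_4,w_1,w_3$ & $P_{w_3}:f_3,f_2,f_1$\\
 & $P_{w_4}:f_1,f_3$
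\end{tabular}
\end{center}
Firm $f_1$ fills one post with $w_1$ or else $w_2$, and another with $w_3$ or else $w_4$, so both assumptions hold. The following matchings are stable:
\[
\mu_F=\begin{pmatrix}f_1&f_2&f_3\\w_1w_3&w_2&w_4\end{pmatrix},\
\mu_1=\begin{pmatrix}f_1&f_2&f_3\\w_2w_4&w_3&w_1\end{pmatrix},\
\mu_W=\begin{pmatrix}f_1&f_2&f_3\\w_2w_4&w_1&w_3\end{pmatrix}.
\]
The set $R_{\mu_F}$ consists of all ten mutually acceptable pairs, whereas $R_{\mu_1}=\mu_1\cup\mu_W$ has only six. \hfill$\Diamond$
\end{example}

\section{Cycles and Algorithm}\label{cycles}

This section identifies cycles with the periodic orbits of a map, describes the matchings they produce, and then states the theorem.

\subsection{Cycles and cyclic matchings}

Fix $\mu\in S(P)\setminus\{\mu_W\}$ and write $R=R_\mu$. The next definition is that of \cite{BJNO}, with the firm written first in each pair.

\begin{definition}\label{defcycle}
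A \textbf{cycle} for $P^\mu$ is a sequence $\sigma$ of pairs $e_i=(f_i,w_i)$, indexed modulo some $r\ge1$, such that for all $i$:
\begin{enumerate}[(i)]
\item $e_i\in\mu\setminus\mu_W$;
\item $C^\mu_{f_i}(W\setminus\{w_i\})=(\mu(f_i)\setminus\{w_i\})\cup\{w_{i+1}\}$;
\item $C^\mu_{w_i}(\mu(w_i)\cup\{f_{i-1}\})=(\mu(w_i)\setminus\{f_i\})\cup\{f_{i-1}\}$.
\end{enumerate}
Its \textbf{cyclic matching} $\mu_\sigma$ arises from $\mu$ by deleting all the pairs $(f_i,w_i)$ and adding all the pairs $(f_i,w_{i+1})$.
\end{definition}

Shifting or repeating a cycle does not change $\mu_\sigma$, so we identify such sequences. An agent may belong to several different pairs of one cycle.

The first proposition follows the effect of withdrawing one pair $e$. The firms replace it by a pair $e^+$, and the workers accept $e^+$ in exchange for a pair $s(e)$.

\begin{proposition}\label{exchange}
Let $\nu\in S(P)$ with $\mu\succeq_F\nu$, and let $e\in\mu\setminus\nu$. There are $e^+\in R\setminus\mu$ and $s(e)\in\mu\setminus\nu$ such that
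\begin{equation}\label{succ}
C_F(R-e)=\mu-e+e^+\qquad\text{and}\qquad C_W(\mu+e^+)=\mu+e^+-s(e).
\end{equation}
\end{proposition}

Equations \eqref{succ} determine $e^+$ and $s(e)$, and they do not involve $\nu$. Taking $\nu=\mu_W$ thus defines the \textbf{successor map} $s:\mu\setminus\mu_W\to\mu\setminus\mu_W$. By the proposition, this same map sends $\mu\setminus\nu$ into itself for every stable $\nu$ with $\mu\succeq_F\nu$. The second proposition translates Definition \ref{defcycle} into these terms.

\begin{proposition}\label{orbit}
A sequence $\sigma=(e_1,\dots,e_r)$ in $\mu\setminus\mu_W$ is a cycle for $P^\mu$ if and only if $s(e_i)=e_{i+1}$ for all $i$ modulo $r$. In that case $\mu_\sigma=(\mu\setminus B)\cup B^+$, where $B=\{e_1,\dots,e_r\}$ and $B^+=\{e^+:e\in B\}$.
\end{proposition}

The third shows that each side obtains the cyclic matching in a single act of choice.

\begin{proposition}\label{trade}
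For a cycle $\sigma$, with $B$ and $B^+$ as above,
\begin{equation}\label{key}
C_F(R\setminus B)=\mu_\sigma=C_W(\mu\cup B^+).
\end{equation}
Moreover, $\mu_\sigma\in S(P)$ and $R_{\mu_\sigma}\subseteq R\setminus B\subsetneq R$.
\end{proposition}

\subsection{The Algorithm}

The procedure of \cite{BJNO} is the following.

\begin{center}
\begin{tabular}{lp{0.76\textwidth}}
\hline\hline
\multicolumn{2}{l}{\textbf{Algorithm:}}\\[6pt]
\textbf{Input} & A market $(F,W,P)$.\\[4pt]
\textbf{Step 1} & Compute $\mu_F$ and $\mu_W$ by \emph{DA} and record both. If they coincide, stop. Otherwise pass $P^{\mu_F}$ to Step 2.\\[4pt]
\textbf{Step $\boldsymbol t$} & For every profile $P^\mu$ passed by Step $t-1$ and every cycle $\sigma$ for it, record $\mu_\sigma$. If all these matchings equal $\mu_W$, stop. Otherwise pass to Step $t+1$ the profile $P^{\mu_\sigma}$ of each $\mu_\sigma\ne\mu_W$.\\[4pt]
\textbf{Output} & The set of recorded matchings.\\[4pt]
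\hline\hline
\end{tabular}
\end{center}

\begin{theorem}[\citealp{BJNO}, Theorem 2]\label{main}
If all preferences are substitutable and satisfy LAD, the algorithm stops and its output is $S(P)$.
\end{theorem}

\noindent\textbf{Example \ref{ex} (Continued)} {\itshape At $\mu_F$ the successor map is
\[
(f_1,w_1)\mapsto(f_2,w_2)\mapsto(f_1,w_3)\mapsto(f_3,w_4)\mapsto(f_1,w_1).
\]
Step 2 therefore finds one cycle and records $\mu_1$. At $\mu_1$ the map swaps $(f_2,w_3)$ and $(f_3,w_1)$, so Step 3 records $\mu_W$ and stops. Hence $S(P)=\{\mu_F,\mu_1,\mu_W\}$.}\hfill$\Diamond$

\section{Concluding Remarks}\label{remarks}

We have proved the cycle algorithm correct while reasoning about stability only in the original market. The same description simplifies its execution, because no preference list has to be rewritten. Once $\mu_W$ is known, $R_\mu$ takes at most $2|E|$ evaluations of individual choice functions, and the map $s$ takes at most $2|\mu|$ more. All cycles at $\mu$ are therefore found with at most $4|F||W|$ evaluations.

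The argument also covers a case that needs care. The proof of Proposition 2 in the arXiv version of \cite{BJNO} writes $\mu_\sigma(f)=C_f^\mu(W\setminus\{w'\})$ for a single worker $w'$, which presumes that $f$ occurs only once in $\sigma$. Rotations in this model can revisit an agent \citep{FZ,K24}. In Example \ref{ex}, the only cycle at $\mu_F$ replaces both workers of $f_1$. Identity \eqref{key} holds however often an agent occurs.

\appendix
\section{Appendix}\label{app}

We begin with the two lemmas.

\bigskip

\begin{proof}[Proof of Lemma \ref{polar}]
(i) We have $\nu\cup X\subseteq D_F(\nu)$. By \eqref{choice}--\eqref{stable},
\[
C_W(\nu\cup X)=(\nu\cup X)\cap D_W(\nu\cup X)\subseteq D_F(\nu)\cap D_W(\nu)=\nu.
\]
So \eqref{I} gives $C_W(\nu\cup X)=C_W(\nu)=\nu$. The other statement is symmetric.

(ii) If $\mu\succeq_F\nu$, then $\mu=C_F(\mu\cup\nu)\subseteq D_F(\nu)$ by \eqref{choice} and \eqref{anti}. If $\mu\subseteq D_F(\nu)$, then $\nu\succeq_W\mu$ by (i). Symmetrically, $\nu\succeq_W\mu$ implies $\nu\subseteq D_W(\mu)$, which implies $\mu\succeq_F\nu$. Under these conditions, \eqref{L} gives $|\nu|\le|C_F(\mu\cup\nu)|=|\mu|\le|C_W(\mu\cup\nu)|=|\nu|$.
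\end{proof}

\begin{proof}[Proof of Lemma \ref{red}]
(i) If $f$ strikes $w$ in Step 1, then $(f,w)\in D_F(\mu)\setminus\mu$ by substitutability, so $(f,w)\notin D_W(\mu)$ by \eqref{stable}. Symmetrically, if $w$ strikes $f$ in Step 1, then $(f,w)\notin D_F(\mu_W)$. Thus Step 1 touches no pair of $R_\mu$.

In Step 2, $f$ strikes $w$ exactly when $w\notin\mu_W(f)$ and $C_f(\mu_W(f)\cup\{w\})=\mu_W(f)$: use \eqref{I} in one direction and $T=\{w\}$ in the other. Again by \eqref{I}, this condition is equivalent to $(f,w)\notin D_F(\mu_W)$. Symmetrically, $w$ strikes $f$ exactly when $(f,w)\notin D_W(\mu)$.

After two steps, then, the pairs struck by at least one member are precisely those outside $R_\mu$. The pairs in $R_\mu$ are mutually acceptable, since $R_\mu\subseteq D_W(\emptyset)\cap D_F(\emptyset)$ by \eqref{anti}. So Step 3 spares them, and leaves every other pair struck by both members. The final list of $a$ consists of the acceptable subsets of $R_\mu(a)$, in their original order.

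(ii) Lemma \ref{polar}(ii), applied to $\mu\succeq_F\nu$ and to $\nu\succeq_F\mu_W$, gives
\[
\nu\subseteq D_W(\mu)\cap D_F(\mu_W)=R_\mu\qquad\text{and}\qquad\mu\cap\mu_W\subseteq D_F(\nu)\cap D_W(\nu)=\nu.
\]

(iii) The inclusion is (ii) with $\nu=\mu$ and $\nu=\mu_W$. As $\mu\subseteq R_\mu\subseteq D_W(\mu)$, Lemma \ref{polar}(i) gives $C_F(R_\mu)=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exchange}]
By the two lemmas, $|\mu|=|\nu|$, $C_F(R)=\mu$ and $\nu\subseteq R-e\subseteq R$. Hence $C_F(R-e)$ has exactly $|\mu|$ elements by \eqref{L}, and it contains $\mu-e$ by \eqref{S}. So it equals $\mu-e+e^+$ for some $e^+\in R\setminus\mu$.

By \eqref{choice} and \eqref{anti}, $e^+\in D_F(R-e)\subseteq D_F(\nu)$. Also $\mu\subseteq D_F(\nu)$ by Lemma \ref{polar}(ii), so Lemma \ref{polar}(i) gives
\[
C_W\bigl(\nu\cup(\mu+e^+)\bigr)=\nu.
\]
Applying \eqref{L} to $\mu\subseteq\mu+e^+\subseteq\nu\cup(\mu+e^+)$, we see that the workers reject exactly one pair $s(e)$ from $\mu+e^+$. This pair is not $e^+$, because $e^+\in R\subseteq D_W(\mu)$. It is not in $\nu$, by \eqref{S} and the displayed equation.
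\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
Write $e_i=(f_i,w_i)$. The only firm whose options differ between $R$ and $R-e_i$ is $f_i$, so $e_i^+=(f_i,w)$ for some $w\notin\mu(f_i)$. The only worker whose options differ between $\mu$ and $\mu+e_i^+$ is $w$, so $s(e_i)=(f,w)$ for some $f\in\mu(w)$. By Lemma \ref{red}(i) and $\mu+e_i^+\subseteq R$, equations \eqref{succ} give
\[
C^\mu_{f_i}(W\setminus\{w_i\})=(\mu(f_i)\setminus\{w_i\})\cup\{w\},\quad
C^\mu_w(\mu(w)\cup\{f_i\})=(\mu(w)\setminus\{f\})\cup\{f_i\}.
\]
Thus condition (ii) of Definition \ref{defcycle} holds at $i$ if and only if $w=w_{i+1}$. Given this, condition (iii) holds at $i+1$ if and only if $f=f_{i+1}$. Together they say that $s(e_i)=e_{i+1}$. In that case $e_i^+=(f_i,w_{i+1})$, which gives the formula for $\mu_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trade}]
Since $s(B)=B$ and $e^+$ determines $s(e)$, we have $|B^+|=|B|$, and so $|\mu_\sigma|=|\mu|$.

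Every pair of $\mu_\sigma$ lies in $R\setminus B$ and is chosen by the firms from a superset of $R\setminus B$, namely $R$ or some $R-e$ with $e\in B$. Every pair of $B=s(B)$ is rejected by the workers from a subset $\mu+e^+$ of $\mu\cup B^+$. By \eqref{S},
\[
C_W(\mu\cup B^+)\subseteq\mu_\sigma\subseteq C_F(R\setminus B).
\]
By \eqref{L}, the left set has at least $|C_W(\mu)|=|\mu|$ elements and the right set has at most $|C_F(R)|=|\mu|$. This proves \eqref{key}.

Now apply \eqref{choice} and \eqref{anti} to \eqref{key}. Since $\mu_W\subseteq R\setminus B$, and since the workers reject all of $B$ from $\mu\cup B^+$, we obtain
\begin{align*}
\mu_\sigma&\subseteq D_F(\mu_\sigma)=D_F(R\setminus B)\subseteq D_F(\mu_W),\\
\mu_\sigma&\subseteq D_W(\mu_\sigma)=D_W(\mu\cup B^+)\subseteq D_W(\mu)\setminus B.
\end{align*}
The two rightmost sets intersect in $R\setminus B$. Therefore
\[
\mu_\sigma\subseteq D_F(\mu_\sigma)\cap D_W(\mu_\sigma)\subseteq(R\setminus B)\cap D_F(R\setminus B)=C_F(R\setminus B)=\mu_\sigma,
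\]
and $\mu_\sigma$ is stable by \eqref{stable}. Finally, $R_{\mu_\sigma}=D_W(\mu_\sigma)\cap D_F(\mu_W)\subseteq R\setminus B$, and $B$ is a nonempty subset of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{trade} and induction, every recorded matching is stable. The size of $R_\mu$ falls whenever $\mu$ is replaced by $\mu_\sigma$, so the algorithm stops.

Let $\nu\in S(P)$. Among the recorded matchings $\mu$ with $\mu\succeq_F\nu$, which include $\mu_F$, take one with $|R_\mu|$ least. Suppose that $\mu\ne\nu$. As $|\mu|=|\nu|$, the set $\mu\setminus\nu$ is nonempty, and it lies in $\mu\setminus\mu_W$ by Lemma \ref{red}(ii). Hence $\mu\ne\mu_W$, and the algorithm examines $P^\mu$.

By Proposition \ref{exchange}, $s$ maps the finite set $\mu\setminus\nu$ into itself, so it has a periodic orbit $B\subseteq\mu\setminus\nu$. By Proposition \ref{orbit}, this orbit is a cycle $\sigma$, and $\mu_\sigma$ is recorded. Since $\nu\subseteq R_\mu\setminus B$ and $\mu_\sigma=C_F(R_\mu\setminus B)$, \eqref{I} gives $C_F(\mu_\sigma\cup\nu)=\mu_\sigma$, that is, $\mu_\sigma\succeq_F\nu$. But $|R_{\mu_\sigma}|<|R_\mu|$, contrary to the choice of $\mu$. So $\nu=\mu$, and $\nu$ is recorded.
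\end{proof}

\end{document}
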